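\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\Large Scalar Representations and Minimal Flavor Violation to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the scalars that can couple to quarks under minimal flavor violation, allowing any flavor representation and any number of Yukawa insertions. The classification follows from a closed formula for the parametric size of the largest coupling in an arbitrary irreducible representation of the flavor group. The formula is an upper bound to all orders, and the bound is attained. It involves only $y_b$, $y_c$, $y_s$ and $|V_{tb}|$, and it extends to the lepton flavor group. We list all scalars with unsuppressed couplings to quarks. They form infinite families, and 44 of them have flavor dimension at most nine, compared with 16 in the earlier classifications. We also determine which collections of scalars automatically conserve baryon number. Among the diquarks of Arnold, Pospelov, Trott and Wise, 21 combinations violate it, and exactly one does so without a small Yukawa coupling.
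\end{abstract}
\maketitle

\section{Introduction}

Colored scalars with Yukawa couplings to quarks are natural targets for hadron colliders. Their production and decay depend on the size of these couplings, and flavor experiments rule out large couplings with a generic flavor structure. Minimal flavor violation (MFV) \cite{CG,DGIS} avoids this problem. It requires new interactions to be invariant under
$G={\rm SU(3)}_{U_R}\times{\rm SU(3)}_{D_R}\times{\rm SU(3)}_{Q_L}$ when the standard model Yukawa matrices transform as
\begin{equation}
g_U\to V_U\,g_U\,V_Q^\dagger,\qquad g_D\to V_D\,g_D\,V_Q^\dagger .
\end{equation}
The quarks $u_R$, $d_R$ and $Q_L$ are triplets of the respective factors.

Manohar and Wise \cite{MW} found the two flavor singlet scalars that can couple to quarks. Arnold, Pospelov, Trott and Wise \cite{APTW} found fourteen further cases, numbered I--XIV, that transform under $G$ and couple with no insertion of $g_U$ or $g_D$. They showed that each case separately conserves baryon number when MFV includes the leptons. This classification has since been extended to other spins and to lepton flavor \cite{GKTZ,GP}, again for couplings without insertions.

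When arbitrary insertions are allowed, the only selection rule is flavor triality \cite{BPS}. This follows from the work of Grinstein, Lu, Merlo and Qu\'ilez \cite{GLMQ}, who used Hilbert series to count the independent MFV structures. The counting does not say whether a coupling is of order one or of order $10^{-15}$. Sizes have been found for particular small representations by writing out the insertions \cite{NS,CNS,DDG,BPS2,BGPV,BKLX}. The terms that survive when only the top Yukawa coupling is nonzero can be organized with a nonlinear realization of $G$ \cite{FM,KPVZ}. We know of no earlier result that gives the size for a general representation. In this paper we derive one, and use it to remove the restriction on insertions from the classification of Ref.~\cite{APTW}.

Let $y_i$ be the Yukawa eigenvalues and $\theta=(1-|V_{tb}|^2)^{1/2}$. We work in the region
\begin{gather}
\tfrac12\le y_t\le1,\qquad y_b\le1,\qquad y_u\le\tfrac12y_c,\qquad |V_{td}|\le|V_{ts}|,\nonumber\\
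y_c^2\le y_s\le y_c\le\theta\le\tfrac14,\qquad y_s\le y_b\theta,\qquad y_b^2\theta\le y_c .
\label{region}
\end{gather}
It contains the measured values, which near a TeV are $y_t\simeq0.9$, $y_b\simeq1.4\times10^{-2}$, $y_c\simeq3\times10^{-3}$, $y_s\simeq2.7\times10^{-4}$ and $\theta\simeq0.042$. The symbols $\lesssim$ and $\sim$ denote bounds that hold throughout this region, up to constants independent of the masses and mixing angles.

An MFV coupling for an operator in the representation $R$ is a covariant tensor $c$, polynomial in $g_U$, $g_D$ and their conjugates. We say that $R$ has \emph{size} $\sigma(R)$ if
\begin{enumerate}
\item[(i)] every such coupling satisfies $|c|\lesssim\sigma(R)$, and
\item[(ii)] there is a fixed finite list of couplings whose largest member satisfies $|c|\gtrsim\sigma(R)$.
\end{enumerate}
Here $|c|$ is the norm of the tensor, which is comparable to its largest entry. Property (i) also covers couplings that are resummed into smooth functions of the Yukawa matrices. Indeed, a smooth covariant of a compact group is a finite sum of polynomial covariants multiplied by smooth invariants \cite{Poenaru}.

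An irreducible $R$ has $p_X$ upper and $\bar p_X$ lower indices for each $X=U,D,Q$. Let $N=\sum_X(p_X-\bar p_X)$. A coupling exists only if $N$ is a multiple of three. Conjugating if necessary, write $N=3n$ with $n\ge0$, and give each upper index a weight:
\begin{equation}
\begin{array}{lll}
Q: & 1\ \text{for the first $n$ indices},\quad & \kappa\equiv y_c^2+y_b^2\theta\ \text{for any others},\\
D: & \theta\ \text{for the first $n$ indices}, & y_s\ \text{for any others},\\
U: & y_c\ \text{for every index}. &
\end{array}
\label{weights}
\end{equation}
Our main result is
\begin{equation}
\boxed{\ \sigma(R)=y_b^{\,p_D+\bar p_D}\times\big(\text{product of the $2n$ largest weights}\big).\ }
\label{main}
\end{equation}
The size of a reducible representation is the largest size among its components. In particular, a scalar $S$ in $R_S$ couples to a quark bilinear in $R_B$ with size $\sigma(R_S\otimes R_B)$.

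As an example, take a color triplet with hypercharge $-4/3$ in the flavor representation $(1,\bar6,1)$. It couples to the antisymmetric pair $u_Ru_R$, which is a $(\bar3,1,1)$. The conjugate of the product is $(3,6,1)$, so $n=1$ and the weights are $y_c$, $\theta$ and $y_s$. The largest coupling at any order is therefore $y_b^2\theta y_c\simeq2\times10^{-8}$.

We call a coupling unsuppressed if its size is one. Table~\ref{tab:one} lists every scalar with such a coupling to quarks, in terms of its ${\rm SU(3)}_{D_R}$ representation and
\begin{equation}
k=p_U-\bar p_U+p_Q-\bar p_Q .
\end{equation}
Each row is an infinite family. The multiplets of Ref.~\cite{APTW} have flavor dimension at most nine. In that range the table has 44 entries, of which 16 are those of Refs.~\cite{MW,APTW}.

\begin{table}[tb]
\begin{center}
\begin{tabular}{|c|c|c|l|c|c|}
\hline\hline
Gauge representation & Couples to & ${\rm SU(3)}_{D_R}$ & Allowed $k$ & No insertions & $\dim\le9$\\
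\hline
$(1,2,\frac12)$, $(8,2,\frac12)$ & $\bar u_RQ_L$ & $1$ & $0$;\ \ $3$ if $p_Q\ge1$;\ \ $-3$ if $\bar p_U\ge1$ & I, II: $(3,1,\bar3)$ & $5+5$\\
$(1,2,-\frac12)$, $(8,2,-\frac12)$ & $\bar d_RQ_L$ & $3$ & $-1$;\ \ $2$ if $p_Q\ge1$ & III, IV: $(1,3,\bar3)$ & $2+2$\\
$(3,1,-\frac43)$ & $[u_Ru_R]$ & $1$ & $1$;\ \ $-2$ if $\bar p_U\ge1$ & V: $(3,1,1)$ & $4$\\
$(\bar6,1,-\frac43)$ & $(u_Ru_R)$ & $1$ & $-2$;\ \ $1$ if $p_U\ge1$;\ \ $4$ if $p_U\ge2$ & VI: $(\bar6,1,1)$ & $4$\\
$(3,1,\frac23)$ & $[d_Rd_R]$ & $3$ & $0$ & VII: $(1,3,1)$ & $1$\\
$(\bar6,1,\frac23)$ & $(d_Rd_R)$ & $\bar6$ & $0$ & VIII: $(1,\bar6,1)$ & $1$\\
$(3,1,-\frac13)$, $(\bar6,1,-\frac13)$ & $u_Rd_R$ & $\bar3$ & $-1$;\ \ $2$ if $p_U\ge1$ & IX, X: $(\bar3,\bar3,1)$ & $2+2$\\
$(3,1,-\frac13)$, $(\bar6,3,-\frac13)$ & $(Q_LQ_L)$ & $1$ & $-2$;\ \ $1$ if $p_Q\ge1$;\ \ $4$ if $p_Q\ge2$ & XI, XIV: $(1,1,\bar6)$ & $4+4$\\
$(\bar6,1,-\frac13)$, $(3,3,-\frac13)$ & $[Q_LQ_L]$ & $1$ & $1$;\ \ $-2$ if $\bar p_Q\ge1$ & XII, XIII: $(1,1,3)$ & $4+4$\\
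\hline\hline
\end{tabular}
\end{center}
\caption{All scalars with an unsuppressed Yukawa coupling to quarks. Round (square) brackets denote pairs symmetric (antisymmetric) in flavor. The fifth column gives the cases of Ref.~\cite{APTW}, in the order of the first column. The last column counts the flavor representations of dimension at most nine.}
\label{tab:one}
\end{table}

Section II proves Eq.~(\ref{main}), derives Table~\ref{tab:one}, and gives the corresponding formula for lepton flavor. Section III discusses final states and lifetimes, and gives a necessary and sufficient condition for any collection of these scalars to conserve baryon number automatically.

\section{Tree Level Lagrangians}

We first fix some notation. Put $A_U=g_U^\dagger g_U$ and $A_D=g_D^\dagger g_D$, and let $\tilde g$ be the adjugate of $g$, so that $\tilde gg=\det g$. The unit eigenvectors of $A_U$ and $A_D$ with eigenvalues $y_t^2$ and $y_b^2$ are $t$ and $b$. We define
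\begin{equation}
P=tt^\dagger,\qquad \pi=1-P,\qquad [v,w]=\epsilon(t,v,w),
\end{equation}
where $\epsilon(v,w,z)=\epsilon_{ijk}v^iw^jz^k$. Then $|\pi b|=\theta$, and the bracket $[v,w]$ depends only on $\pi v$ and $\pi w$. A change of orthonormal basis multiplies $\epsilon$ by a phase, which will not matter.

An operator in an irreducible $R$ is symmetric in its upper indices, symmetric in its lower indices and traceless, for each factor of $G$. We replace its upper indices by auxiliary vectors $u,d,q$ and its lower indices by independent covectors $\bar u,\bar d,\bar q$, subject to
\begin{equation}
\bar uu=\bar dd=\bar qq=0 .
\label{cone}
\end{equation}
A coupling then becomes an invariant polynomial of degree $p_U$ in $u$, $\bar p_U$ in $\bar u$, and so on. For its norm we take its maximum over unit vectors obeying Eq.~(\ref{cone}).

For polynomials $f$ and $f'$ of fixed degrees in the auxiliary variables,
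\begin{equation}
|ff'|\sim|f|\,|f'| .
\label{product}
\end{equation}
To see this, note that Eq.~(\ref{cone}) defines a product of irreducible quadrics. Hence $ff'$ cannot vanish on it unless $f$ or $f'$ does. The continuous function $|ff'|$ is therefore positive on the compact set $|f|=|f'|=1$, and has a positive minimum there. Equation~(\ref{product}) is what lets us multiply sizes without losing anything in the projection onto $R$.

\subsection{Reduction to Pairs and Triples}

The element $e^{2\pi i/3}$, acting in all three factors of $G$, fixes $g_U$ and $g_D$. This forces $N=3n$.

Every invariant tensor of ${\rm SU(3)}$ is a combination of products of Kronecker deltas, tensors $\epsilon$ and conjugate tensors $\bar\epsilon$. A product $\epsilon\bar\epsilon$ is itself a combination of deltas \cite{Weyl}. So we may assume that, for each factor of $G$, a given term does not contain both $\epsilon$ and $\bar\epsilon$.

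Perform the ${\rm SU(3)}_{U_R}$ contractions first. Only $u$ and $g_U$ carry an upper index of this group. A delta produces $\bar uu=0$, $\bar ug_U$, $g_U^\dagger u$ or $A_U$. An $\epsilon$ vanishes if it contains $u$ twice, and otherwise
\begin{equation}
\epsilon(u,g_Uv,g_Uw)=\epsilon(\tilde g_Uu,v,w),\qquad
\epsilon(g_Uv,g_Uw,g_Uz)=\det g_U\;\epsilon(v,w,z).
\end{equation}
The conjugate identities dispose of $\bar\epsilon$, and the same steps apply to ${\rm SU(3)}_{D_R}$. Apart from determinants, we are left with an ${\rm SU(3)}_{Q_L}$ invariant of $A_U$, $A_D$, the vectors
\begin{equation}
q\quad(\text{type }Q),\qquad g_U^\dagger u,\ \ \tilde g_Uu\quad(\text{type }U),\qquad
g_D^\dagger d,\ \ \tilde g_Dd\quad(\text{type }D),
\label{legs}
\end{equation}
and the corresponding covectors. We call $Wv$ a \emph{leg}, where $v$ is in the list (\ref{legs}) and $W$ is any product of $A_U$ and $A_D$, possibly empty. It has the type of $v$. Conjugate legs are defined in the same way from the covectors.

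Now remove products $\epsilon\bar\epsilon$ of ${\rm SU(3)}_{Q_L}$ once more. Each remaining term is a product of traces and determinants, which are bounded, of \emph{pairs} $\bar vw$, and of \emph{triples} $\epsilon(v,w,z)$ of legs. Counting upper and lower indices shows that there are exactly $n$ triples.

\subsection{The Upper Bound}

Legs of type $Q$ or $U$ have length $\lesssim1$, and legs of type $D$ have length $\lesssim y_b$. The same holds for conjugate legs. So a pair is bounded by one factor of $y_b$ for each $D$ index in it.

For a triple we use
\begin{equation}
\epsilon(v,w,z)=(t^\dagger v)[w,z]+(t^\dagger w)[z,v]+(t^\dagger z)[v,w].
\label{expand}
\end{equation}
To bound the brackets we need the operator norms
\begin{equation}
\|\pi A_U\|=y_c^2,\qquad \|\pi g_U^\dagger\|=y_c,\qquad \|\tilde g_U\|\le y_c,\qquad \|\tilde g_D\|=y_by_s ,
\end{equation}
and the expansions
\begin{equation}
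g_D^\dagger d=y_bd_3\,b+O(y_s),\qquad A_D=y_b^2\,bb^\dagger+O(y_s^2).
\label{gd}
\end{equation}
Since $y_s\le y_b\theta$, we have $\|\pi A_D\|\lesssim y_b^2\theta$. Hence $\|\pi W\|\lesssim\kappa\lesssim y_c$ for every nonempty $W$. It follows that
\begin{equation}
|\pi v|\lesssim\kappa\ \ \text{for $v\ne q$ of type $Q$},\qquad
|\pi v|\lesssim y_c\ \ \text{for $v$ of type $U$}.
\end{equation}

For type $D$ we need more detail. The leg $v_0=g_D^\dagger d$ satisfies
\begin{equation}
\pi v_0=a_0\,\pi b+O(y_s),\qquad |a_0|\le y_b .
\label{v0}
\end{equation}
Every other leg $v$ of type $D$ satisfies
\begin{equation}
\pi v=a\,\pi b+O(y_by_s),\qquad |a|\lesssim y_b^3 .
\label{v1}
\end{equation}
There are three cases to check. If $v=\tilde g_Dd$, take $a=0$. If $v=A_Uv'$, then $|\pi v|\lesssim y_c^2y_b\le y_sy_b$, and again $a=0$. If $v=A_Dv'$, use Eq.~(\ref{gd}) and $|v'|\lesssim y_b$.

In particular, all legs of type $D$ have $|\pi v|\lesssim y_b\theta$. For two of them we use $[v_0,v_0]=[b,b]=0$. Equations (\ref{v0}) and (\ref{v1}) then give
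\begin{equation}
|[v,v']|\lesssim y_b^2y_s\theta+y_by_s^2\lesssim y_b^2\,\theta y_s .
\end{equation}
Finally, $[q,q]=0$. After one factor of $y_b$ is removed for each $D$ index, the brackets are therefore bounded by
\begin{equation}
\begin{array}{c|cccccc}
\text{types} & \ QD\ & \ QU\ & \ UD\ & \ UU\ & \ QQ\ & \ DD\ \\ \hline
\text{bound} & \theta & y_c & y_c\theta & y_c^2 & \kappa & \theta y_s
\end{array}
\label{brackets}
\end{equation}

Expand each of the $n$ triples with Eq.~(\ref{expand}). Every resulting term is bounded by $y_b^{p_D+\bar p_D}$ times $n$ entries of Eq.~(\ref{brackets}), formed from $2n$ distinct upper indices. Each entry is a product of two weights from Eq.~(\ref{weights}). A bracket contains at most one $Q$ index of weight $1$ and at most one $D$ index of weight $\theta$. So each of these two weights occurs at most $n$ times. Since $\kappa\le1$ and $y_s\le\theta$, the product is at most that of the $2n$ largest weights. This proves property (i).

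\subsection{Couplings that Attain the Bound}

The projector
\begin{equation}
P=\frac{(A_U-y_u^2)(A_U-y_c^2)}{(y_t^2-y_u^2)(y_t^2-y_c^2)}
\end{equation}
is a polynomial in $A_U$ whose coefficients are bounded in the region (\ref{region}). An expression containing $P$ is thus a bounded combination of a fixed finite list of polynomial couplings. If the expression is $\gtrsim\sigma$, so is one member of the list. We may therefore use $P$ freely.

For $z=q$, $g_U^\dagger u$ and $g_D^\dagger d$, the linear form $t^\dagger z$ has norm $\sim1$, $1$ and $y_b$ respectively. The same holds for the covectors. We have
\begin{equation}
\bar zPz'=(\bar zt)(t^\dagger z'),\qquad \epsilon(Pz,v,w)=(t^\dagger z)[v,w].
\label{blocks}
\end{equation}
By Eq.~(\ref{product}), it is enough to attain each entry of Eq.~(\ref{brackets}). In the mass bases, and up to phases,
\begin{align}
QD:&\quad [q,g_D^\dagger d]\supset y_bd_3\,[q,b],\nonumber\\
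QU:&\quad [q,g_U^\dagger u]\supset y_c\,q_1u_2,\nonumber\\
UD:&\quad [\tilde g_Uu,g_D^\dagger d]\supset y_ty_cy_bV_{cb}\,u_1d_3,\qquad
[g_U^\dagger u,g_D^\dagger d]\supset y_cy_bV_{ub}\,u_2d_3,\nonumber\\
UU:&\quad [\tilde g_Uu,g_U^\dagger u]=y_t(y_c^2-y_u^2)\,u_1u_2,\nonumber\\
QQ:&\quad [q,A_Uq]=(y_c^2-y_u^2)\,q_1q_2,\qquad [q,A_DPq]=(t^\dagger q)\,[q,A_Dt],\nonumber\\
DD:&\quad [\tilde g_Dd,g_D^\dagger d]\supset y_s(y_b^2-y_d^2)V_{ts}\,d_1d_3 .
\end{align}
Here $\supset$ displays the full coefficient of the indicated variables. We also have
\begin{equation}
|V_{ub}|^2+|V_{cb}|^2=\theta^2,\qquad |V_{ts}|\ge\theta/\sqrt2,\qquad
|\pi A_Dt|\ge\theta\,(y_b^2|V_{tb}|-y_s^2).
\end{equation}
So in each line at least one of the displayed brackets attains the bound.

Now choose the $2n$ upper indices of largest weight and list them by type. Put the $j$th and the $(j+n)$th into the same bracket. A type that occurs $m$ times is then bracketed with itself exactly $\max(0,m-n)$ times, so the brackets reproduce the chosen weights. There are at least $3n$ upper indices. Use any $n$ of the unused ones to complete the triples in Eq.~(\ref{blocks}), and pair the rest with the lower indices. By Eq.~(\ref{product}) the result has norm $\sim\sigma(R)$. This proves property (ii), and with it Eq.~(\ref{main}).

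\subsection{Cases with Unsuppressed Couplings}

At most $n$ of the weights equal one. Hence $\sigma(R)=1$ exactly when $R$ is a singlet of ${\rm SU(3)}_{D_R}$ and has $n=0$. Otherwise $\sigma(R)\lesssim\max(y_b,y_c)$.

The gauge representations in Table~\ref{tab:one} are those of the scalar quark bilinears, with the flavor symmetry of identical quarks fixed by Fermi statistics \cite{APTW}. The product $R_S\otimes R_B$ contains a singlet of ${\rm SU(3)}_{D_R}$ exactly when the two ${\rm SU(3)}_{D_R}$ representations are conjugate. This gives the third column.

For the other two factors we use the Pieri rule
\begin{equation}
(p,\bar p)\otimes(m,0)=\bigoplus_{\substack{i+j+l=m\\ j\le p,\ l\le\bar p}}(p+i-j,\ \bar p+j-l),
\end{equation}
with $i,j,l\ge0$. A factor with $m$ upper indices thus changes $p-\bar p$ by $m-3j$, where $0\le j\le\min(m,p)$. A $\bar3$ changes it by $-1$, or by $+2$ if $\bar p\ge1$. Requiring that these changes add up to $-k$ gives the fourth column. For example, $(u_Ru_R)$ requires $k=3j-2$ with $j\le\min(2,p_U)$. The last column follows by listing the representations of dimension at most nine; for the diquarks they are displayed in Table~\ref{tab:two}.

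\subsection{Cases with Lepton Flavor}

MFV can be extended by the group ${\rm SU(3)}_{L_L}\times{\rm SU(3)}_{E_R}$ \cite{CGIW}. We take the charged lepton Yukawa matrix $g_E$ to be its only spurion, with $4y_e\le2y_\mu\le y_\tau\le1$. Covariants of a product group with separate spurions are sums of products of covariants. The size of a coupling is therefore Eq.~(\ref{main}) multiplied by a lepton factor $\sigma_\ell$.

In this subsection let $3n=p_L+p_E-\bar p_L-\bar p_E\ge0$. As before, $n$ must be an integer. Let $\delta$ be the distance from $p_L-\bar p_E$ to the interval $[n,2n]$, and let $r=\max(0,\,n-p_L,\,n-p_E)$. We find
\begin{equation}
\sigma_\ell=y_\tau^{\,2n+\bar p_L+\bar p_E+\delta+r}\;y_\mu^{\,n+r}.
\label{lepton}
\end{equation}
Together, Eqs.~(\ref{main}) and (\ref{lepton}) cover every scalar with a Yukawa coupling to standard model fermions, including leptoquarks and dileptons.

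The reduction of Section II\,A applies unchanged, with auxiliary vectors $\ell$ and $e$. Up to determinants, the legs are
\begin{equation}
{\rm diag}(y_i^a)\,\ell\ \ (a=0,2,\dots),\qquad {\rm diag}(y_i^a)\,e\ \ (a=1,3,\dots),\qquad \tilde g_Ee\ \ (a=-1).
\end{equation}
A pair has size $y_\tau$ if its two types differ. It has size $y_\tau^2$ if they agree, because $\bar\ell\ell=\bar ee=0$. These sizes are attained by $\bar\ell g_E^\dagger e$, $\bar eg_E\ell$, $\bar\ell g_E^\dagger g_E\ell$ and $\bar eg_Eg_E^\dagger e$.

A nonzero triple has distinct exponents $a<a'<a''$. Each of its six terms is at most $y_e^ay_\mu^{a'}y_\tau^{a''}$, multiplied by $y_ey_\mu y_\tau$ if $a=-1$. So a triple of mixed type is $\lesssim y_\mu y_\tau^2$, and a triple of a single type is $\lesssim y_\mu^2y_\tau^4$. The exponents $(0,1,2)$ and $(-1,0,1)$ attain the first bound, since each contains a coefficient $y_\mu(y_\tau^2-y_e^2)$. The exponents $(0,2,4)$ and $(-1,1,3)$ attain the second, since each gives the Vandermonde determinant of the $y_i^2$.

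Suppose that $x$ upper $L$ indices lie in triples. Then $x$ belongs to $[0,3n]$ and to $J=[3n-p_E,\,p_L]$. The least possible number of single-type triples is the distance $\rho$ from $x$ to $[n,2n]$. The least possible number of single-type pairs is $|x-x_*|$, where $x_*=p_L-\bar p_E$. For this $x$ the size is therefore
\begin{equation}
y_\tau^{\,2n+\bar p_L+\bar p_E+|x-x_*|+2\rho}\;y_\mu^{\,n+\rho}.
\end{equation}
We have $\rho\ge r$, since $r$ is the distance between $J$ and $[n,2n]$. We also have $|x-x_*|+\rho\ge\delta$. Let $x'$ be the point of $[n,2n]$ nearest to $x_*$, and take for $x$ the point of $J$ nearest to $x'$. This $x$ lies in $[0,3n]$. Since $x_*\in J$, it lies between $x_*$ and $x'$, and both inequalities become equalities. This proves Eq.~(\ref{lepton}).

\section{Phenomenological Aspects}

In this section the scalars have the gauge representations of Table~\ref{tab:one} and are singlets under lepton flavor. We impose lepton MFV as in Section II\,E.

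\subsection{Final States}

The new entries of Table~\ref{tab:one} can have different final states from the old ones. Consider the color sextet that couples to $(u_Ru_R)$, and keep only $y_t$. As in Refs.~\cite{FM,KPVZ}, the couplings must then respect the unbroken group. This contains ${\rm SU(2)}_{U_R}\times{\rm SU(2)}_{Q_L}$ and the charge $T={\rm diag}(1,1,-2)$ acting on both $u_R$ and $Q_L$.

The representation $(p,\bar p)$ contains one multiplet of ${\rm SU(2)}$ spin $(a+\bar a)/2$ for each $0\le a\le p$ and $0\le\bar a\le\bar p$. Its charge is $3(a-\bar a)-2(p-\bar p)$. A quark pair with $h$ light quarks has spin $h/2$ and charge $3h-4$. Invariance requires $a_Q=\bar a_Q=0$, $a_U+\bar a_U=h$ and $a_U=(k+2)/3$. This independently confirms the fourth row of Table~\ref{tab:one}, and shows that
\begin{equation}
\frac{k+2}{3}\le h\le\frac{k+2}{3}+\bar p_U .
\end{equation}

Case VI allows all three values of $h$. By contrast, the representations $(1,1,\bar6)$, $(3,1,1)$ and $(15',1,1)$, where $15'$ has four upper indices, each allow only one. With $M=g_Ug_U^\dagger$ and color indices suppressed, their couplings are
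\begin{align}
(g_U^\dagger u_R)^a(g_U^\dagger u_R)^b\,S_{ab}&=y_t^2\;t_Rt_R\,S_{33},\nonumber\\
\epsilon_{ikm}M^m{}_j\,u_R^iu_R^j\,S^k&=y_t^2\,(u_RS^2-c_RS^1)\,t_R,\nonumber\\
\epsilon_{ikm}\epsilon_{jln}M^m{}_aM^n{}_b\,u_R^iu_R^j\,S^{klab}&=y_t^4\,(u_Ru_RS^{2233}-2u_Rc_RS^{1233}+c_Rc_RS^{1133}).
\end{align}
The first scalar couples only to top pairs, and the second only to a top and a light quark. The third has no unsuppressed coupling to the top quark, although its coupling is built from the top Yukawa. It can be produced resonantly from valence quarks.

\subsection{Lifetimes}

Triality requires a diquark to have $N\equiv1$ modulo three. There are nine such representations of dimension at most nine. Table~\ref{tab:two} gives all their Yukawa couplings, obtained from Eq.~(\ref{main}) and the Pieri rule.

\begin{table}[tb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
$R_S$ & $[u_Ru_R]$ & $(u_Ru_R)$ & $[d_Rd_R]$ & $(d_Rd_R)$ & $u_Rd_R$ & $(Q_LQ_L)$ & $[Q_LQ_L]$\\
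\hline
$(3,1,1)$ & $1$ & $1$ & $y_b$ & $y_b^2\theta y_c$ & $y_b$ & $y_c$ & $1$\\
$(1,3,1)$ & $y_b$ & $y_b\theta y_c$ & $1$ & $y_b^2$ & $y_b$ & $y_b\theta$ & $y_b$\\
$(1,1,3)$ & $1$ & $y_c$ & $y_b$ & $y_b^2\theta$ & $y_b\theta$ & $1$ & $1$\\
$(\bar6,1,1)$ & $1$ & $1$ & $y_b\theta y_c$ & $y_b^2$ & $y_b$ & $1$ & $y_c$\\
$(1,\bar6,1)$ & $y_b^2\theta y_c$ & $y_b^2$ & $y_b^2$ & $1$ & $y_b$ & $y_b^2$ & $y_b^2\theta$\\
$(1,1,\bar6)$ & $y_c$ & $1$ & $y_b\theta$ & $y_b^2$ & $y_b$ & $1$ & $1$\\
$(\bar3,\bar3,1)$ & $y_b$ & $y_b$ & $y_b$ & $y_b$ & $1$ & $y_b$ & $y_b\theta$\\
$(\bar3,1,\bar3)$ & $1$ & $1$ & $y_b\theta$ & $y_b^2$ & $y_b$ & $1$ & $1$\\
$(1,\bar3,\bar3)$ & $y_b\theta$ & $y_b$ & $y_b$ & $y_b$ & $1$ & $y_b$ & $y_b$\\
\hline\hline
\end{tabular}
\end{center}
\caption{The size of the largest Yukawa coupling, to all orders, for each diquark flavor representation of dimension at most nine.}
\label{tab:two}
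\end{table}

In a renormalizable model with one diquark multiplet, only the Yukawa couplings violate the conservation of scalar number. They therefore control every decay to standard model particles. With coefficients of order one, we estimate $\Gamma\lesssim\sigma^2m_S/8\pi$, or
\begin{equation}
c\tau\gtrsim1\ {\rm cm}\,\left(\frac{2\times10^{-8}}{\sigma}\right)^2\left(\frac{1\ {\rm TeV}}{m_S}\right).
\end{equation}
Two entries of Table~\ref{tab:two} reach this level: the $(3,1,-\frac43)$ in $(1,\bar6,1)$, and the $(\bar6,1,\frac23)$ in $(3,1,1)$. Reference~\cite{APTW} obtained displaced vertices by giving up MFV and choosing a very small coupling. For these two scalars MFV itself makes the coupling small, and no further insertion can enlarge it parametrically.

\subsection{Low Energy Effects: Baryon Number Violation}

Assign baryon number $-2/3$ to the diquarks and zero to the doublets. The Yukawa couplings to quarks conserve it. A coupling to one quark and one lepton is forbidden at every order by lepton triality \cite{APTW,HK}. Only the scalar potential remains.

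By color triality, the net number of diquarks in a term of the potential is a multiple of three. Three diquarks and a doublet cannot form a weak singlet. So renormalizable baryon number violation can arise only from a product of three diquarks. The gauge invariant products are known \cite{BBV,AFW}. Their hypercharges are $(-\frac43,\frac23,\frac23)$ or $(-\frac13,-\frac13,\frac23)$. The two fields of hypercharge $-\frac13$ must have equal weak isospin, which is contracted symmetrically. The color contraction is antisymmetric for $3\cdot3\cdot3$, and symmetric in the equal representations for $3\cdot3\cdot\bar6$ and $\bar6\cdot\bar6\cdot\bar6$. There is no singlet in $3\cdot\bar6\cdot\bar6$.

MFV never forbids one of these products. Each diquark has $N\equiv1$, so every flavor component of the product has $N\equiv0$ and admits a coupling. If a multiplet is repeated, Bose symmetry selects the symmetric or antisymmetric square of its flavor representation. Neither is empty, since that representation has dimension at least three.

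It follows that a color triplet with $Y=2/3$ forms a cubic term with any diquark of different hypercharge, except a color sextet with $Y=-1/3$. Likewise, a color sextet with $Y=2/3$ forms one with any diquark of different hypercharge, except a color triplet with $Y=-4/3$. Hence a collection of scalars, in any allowed flavor representations, automatically conserves baryon number if and only if its diquarks satisfy one of the following:
\begin{enumerate}
\item[(a)] none has $Y=2/3$;
\item[(b)] all have $Y=2/3$;
\item[(c)] each is a $(3,1,\frac23)$ or a color sextet with $Y=-1/3$;
\item[(d)] each is a $(\bar6,1,\frac23)$ or a $(3,1,-\frac43)$.
\end{enumerate}

For cases V--XIV, the rules above allow the 21 products in Table~\ref{tab:three}. To find their sizes we decompose each product, subject to Bose symmetry, and apply Eq.~(\ref{main}). For example, VIII$\,\cdot\,$IX$\,\cdot\,$XI contains $(\bar3,8,\bar6)$ and $(\bar3,\overline{10},\bar6)$, with sizes $y_b^2\theta$ and $y_b^3\theta^2$.

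\begin{table}[tb]
\begin{center}
\begin{tabular}{|c|c|l|}
\hline\hline
Size & Leading component & Products\\
\hline
$1$ & $(\bar3,1,3)$ & VII$\cdot$IX$\cdot$XII\\
$y_b$ & $(3,\bar3,1)$ & V$\cdot$VII$\cdot$VII,\ \ V$\cdot$VII$\cdot$VIII,\ \ VII$\cdot$IX$\cdot$IX,\ \ VII$\cdot$IX$\cdot$X,\ \ VIII$\cdot$IX$\cdot$IX,\ \ VIII$\cdot$X$\cdot$X\\
$y_b$ & $(1,3,\bar3)$ & VII$\cdot$XI$\cdot$XII,\ \ VII$\cdot$XIII$\cdot$XIII,\ \ VII$\cdot$XIII$\cdot$XIV\\
$y_b$ & $(1,3,\overline{15})$ & VII$\cdot$XI$\cdot$XI\\
$y_c$ & $(\bar3,1,\bar6)$ & VII$\cdot$IX$\cdot$XI,\ \ VII$\cdot$X$\cdot$XI\\
$y_b^2$ & $(\bar6,6,1)$ & VI$\cdot$VII$\cdot$VII,\ \ VI$\cdot$VIII$\cdot$VIII\\
$y_b^2$ & $(\bar3,8,3)$ & VIII$\cdot$X$\cdot$XII\\
$y_b^2$ & $(1,\bar6,6)$ & VIII$\cdot$XI$\cdot$XI,\ \ VIII$\cdot$XII$\cdot$XII,\ \ VIII$\cdot$XIII$\cdot$XIII,\ \ VIII$\cdot$XIV$\cdot$XIV\\
$y_b^2\theta$ & $(\bar3,8,\bar6)$ & VIII$\cdot$IX$\cdot$XI\\
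\hline\hline
\end{tabular}
\end{center}
\caption{All renormalizable baryon number violating products of cases V--XIV, with one multiplet for each case. Sizes are in units of the mass parameter multiplying the term. The $\overline{15}$ has one upper and two lower indices.}
\label{tab:three}
\end{table}

The product V$\,\cdot\,$VII$\,\cdot\,$VII was given in Ref.~\cite{APTW}, where it was noted that it vanishes when only the top quark is massive. Table~\ref{tab:three} shows that the same is true of every other product except
\begin{equation}
{\cal L}_{\rm bnv}=\mu\,(S_{\rm VII})^a_{\alpha}\,(S_{\rm IX})_{\beta\,ia}\,(g_U)^i{}_k\,(S_{\rm XII})^{\alpha\beta\,k}+{\rm h.c.},
\end{equation}
where $\alpha$ and $\beta$ are color indices. This term is of order $\mu y_t$. The table gives the largest entry of each coupling, and the entries relevant to neutron--antineutron oscillations can be much smaller.

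\section{Summary}

We have found the parametric size of the largest MFV coupling in every representation of the quark and lepton flavor groups, to all orders in the Yukawa matrices. Equations (\ref{main}) and (\ref{lepton}) do not depend on the first generation masses, the Cabibbo angle or the CP violating phase. Their proof uses only flavor symmetry, so they apply equally to new fermions, new vectors and higher dimension operators.

For scalars, these formulas complete the classification of Ref.~\cite{APTW}. The multiplets with unsuppressed couplings to quarks are those of Table~\ref{tab:one}. Every other allowed multiplet has couplings no larger than order $y_b$ or $y_c$, and some with only three or six flavor components are long lived. Baryon number is automatically conserved in exactly four classes of models.

The formulas determine the norm of a coupling, not each of its entries, and they hold up to constants that depend on the representation. We have not treated an enhanced $y_b$ outside the region (\ref{region}), or additional spurions for neutrino masses.

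\end{document}
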